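\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=25pt,label={\normalfont(\arabic*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\Us}{\mathcal U_C^{\mathsf s}}
\newcommand{\D}{\operatorname{D}^{\mathsf b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
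\newcommand{\Cl}{\mathit{Cl}}

\begin{document}

\title[Components of Ulrich moduli on intersections of two quadrics]
{The components of the moduli space of Ulrich bundles on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Lee identified the moduli space of stable Ulrich bundles on a smooth intersection of two quadrics in $\P^5$ with a nonempty open set in a moduli space of vector bundles on a curve. Jung, Lee and Moon extended the open embedding to all dimensions and found the possible ranks. In even dimension the target has many components, and they left open which of these contain Ulrich bundles. We solve this problem in every rank. The Chern characters of Ulrich bundles are the lattice points of an explicit polyhedral cone, except that at the two lowest levels only the points on certain faces occur. Each of them gives exactly one component, and we decide which components contain stable bundles. The bundles are constructed from spinor bundles on elliptic curves.
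\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. By Horrocks' criterion, sums of line bundles are the only vector bundles on a projective space with no intermediate cohomology. Other varieties usually carry many such bundles, and the extremal ones are the \emph{Ulrich bundles}, whose modules of sections have linear resolutions. They govern determinantal representations and Chow forms \cite{ES03,Be}. Every smooth complete intersection carries one \cite{HUB}. For these varieties the problem is therefore to classify: which Chern characters occur, and what are the moduli spaces? On a single quadric the answer is given by the spinor bundles \cite{BEH}.

The next case is a smooth intersection $X$ of two quadrics. When $X\subset\P^5$, Cho, Kim and Lee \cite{CKL} proved that for each $r\ge2$ the moduli space of stable Ulrich bundles of rank $r$ is a nonempty open subscheme of the moduli space of stable bundles of rank $r$ and degree $2r$ on a curve of genus $2$. Eisenbud and Schreyer \cite{ES25} related Ulrich bundles on $X\subset\P^{2g+1}$ to bundles on a hyperelliptic curve of genus $g$, constructed examples of minimal rank, and conjectured that the ranks are the numbers $r2^{g-2}$ with $r\ge2$ and $rg$ even. Recently Jung, Lee and Moon \cite{JLM} proved this conjecture and extended the theorem of \cite{CKL} to all odd dimensions.

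For $X\subset\P^{2g}$ the picture has remained incomplete. Here the associated curve $C$ is a projective line with $2g+1$ stacky points of order two. It is shown in \cite[Theorem B]{JLM} that the ranks are the numbers $r2^{g-3}$ with $r\ge2$ and $r(g+1)$ even, and that the moduli stack of Ulrich bundles is open in a stack of bundles on $C$. However, the latter has many components, distinguished by the multiplicities at the stacky points. Some of them are shown there to contain Ulrich bundles. The introduction of \cite{JLM} formulates an expectation for $r=2$, and leaves the number of components open for every $r$.

We determine all the components. Let $h$ be the hyperplane class of $X\subset\P^{2g}$. The primitive cohomology of $X$ has a basis $\eta_1,\dots,\eta_{2g+1}$, indexed by the singular quadrics containing $X$, with $\eta_i\cdot\eta_j=(-1)^{g-1}\delta_{ij}$; it is defined in \eqref{eq:eta}. For $r\in\Z$ and $w\in\Z^{2g+1}$ put $|w|=\sum|w_i|$ and
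\[
 \ch(r,w)=\frac{2^{g-1}r}{(1+e^{-h})^2}+\frac12\sum_i w_i\eta_i .
\]
This class has rank $r2^{g-3}$. Let $\Gamma_g$ be the set of pairs $(r,w)$ with $r\ge2$ such that
\begin{gather}
 w_i\equiv r \pmod 2\ \text{ for all } i,\qquad \textstyle\sum_i w_i\equiv gr\pmod 4,\label{eq:lattice}\\
 \max_i|w_i|\le r,\qquad |w|\le gr,\label{eq:cone}\\
 |w|=gr\quad\text{if } r\le3.\label{eq:low}
\end{gather}

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $X\subset\P^{2g}$, $g\ge3$, be any smooth intersection of two quadrics.
\begin{enumerate}
\item The Chern characters of Ulrich bundles on $X$ are exactly the classes $\ch(r,w)$ with $(r,w)\in\Gamma_g$. For each of them the moduli space of Ulrich bundles is irreducible.
\item Each of these classes contains a stable Ulrich bundle, except precisely when $g=3$, $r\ge4$ and $w$ has three entries $\pm r$.
\item Outside these exceptions, the moduli space of stable Ulrich bundles of class $\ch(r,w)$ is isomorphic to a nonempty open subscheme of a moduli space of stable bundles on $C$ of rank $r$ with multiplicities $(r\pm w_i)/2$. It is smooth of dimension $1+\frac14\bigl((2g-3)r^2-\sum w_i^2\bigr)$.
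\end{enumerate}
\end{thm}

In the minimal rank $2^{g-2}$ there are thus exactly $2^g\binom{2g+1}{g}$ components, and we identify each of them with an explicit open subset of $M_{0,g+1}$ (Proposition~\ref{prop:minimal}). Passing to a hyperplane section, we recover the theorem of \cite{CKL} and its extension to odd dimensions in \cite{JLM} (Corollary~\ref{cor:odd}). The components are therefore known on every smooth intersection of two quadrics of dimension at least three.

The translation from $X$ to $C$ is not new. It rests on the semiorthogonal decompositions of Bondal--Orlov \cite{BO} and Kuznetsov \cite{Ku}, and it was applied to Ulrich bundles in \cite{CKL,ES25,JLM}. Our contribution is the solution of the resulting problem on $C$. Where \cite{JLM} proves that certain explicit matrices are invertible, we push forward spinor bundles from an elliptic curve covering the pencil. This reduces existence to the semistability of an orthogonal bundle of rank $2g+2$, and then to finding closed walks on a cube. Orthogonal bundles were attached to pencils of quadrics by Ramanan \cite{Ra} and Bhosle \cite{Bh}. The obstruction \eqref{eq:low} comes from the relation between rank two bundles and linear subspaces of $X$ found by Desale--Ramanan \cite{DR} and, for our curve, by Casagrande \cite{Ca}. Stable bundles are obtained by counting extensions, as in \cite{CH,CKL}.

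Section~\ref{sec:prelim} collects what we need on Ulrich bundles and Clifford modules. Section~\ref{sec:construction} contains the construction, and Section~\ref{sec:obstruction} the obstructions. In Section~\ref{sec:derived} we transfer the results to $X$ and describe the moduli spaces.

\section{Preliminaries on Ulrich bundles and Clifford modules}\label{sec:prelim}

\subsection{Ulrich bundles}

\begin{defi}
A vector bundle $\cE$ on a smooth projective variety $X\subset\P(V)$ of dimension $n$ is \emph{Ulrich} if $H^\bullet(\cE(-j))=0$ for $1\le j\le n$.
\end{defi}

\begin{prop}[{\cite{ES03,Be}, \cite[Theorem 2.9]{CH}}]\label{prop:ulrich}
Let $\cE\neq0$ be an Ulrich bundle.
\begin{enumerate}
\item $\chi(\cE(m))=\deg X\cdot\rank\cE\cdot\binom{m+n}{n}$.
\item The restriction of $\cE$ to a smooth hyperplane section is Ulrich.
\item $\cE$ is semistable. It fails to be stable if and only if it is an extension of two nonzero Ulrich bundles.
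\end{enumerate}
\end{prop}

By the moduli space of Ulrich bundles we mean the locus that they form in the Gieseker moduli space.

\subsection{Clifford modules and the associated curve}

From now on $X\subset\P(V)=\P^{N-1}$ is a smooth intersection of two quadrics, with $N\ge6$. The pencil can be diagonalized \cite{Re}. After rescaling the basis $e_1,\dots,e_N$ of $V$, it is
\[
 q=\sum_{i=1}^N a_i(t-\lambda_i)x_i^2,\qquad\text{where } f=\prod_{i=1}^N(t-\lambda_i),\quad a_i=f'(\lambda_i),
\]
and the $\lambda_i\in\C$ are distinct. We regard $q$ as a quadratic form with values in $\cO_{\P^1}(1)$, and we trivialize $\cO_{\P^1}(1)$ over the affine line $\A^1$ with coordinate $t$. No point of $X$ lies in the kernel of a member of the pencil.

\begin{defi}
A \emph{Clifford module} $M$ is a sequence of coherent sheaves $(M_k)_{k\in\Z}$ on $\P^1$, with identifications $M_{k+2}=M_k(1)$ and compatible maps $V\otimes M_k\to M_{k+1}$, such that $v(vm)=q(v)m$. We call $M$ \emph{acyclic} if $H^\bullet(\P^1,M_0)=0$. The shift $M\langle l\rangle$ is given by $M\langle l\rangle_k=M_{k+l}$.
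\end{defi}

The Clifford algebra itself is a module $B$, with $B_k\simeq\bigoplus_{j\equiv k\,(2)}\Lambda^jV\otimes\cO(\frac{k-j}2)$. The functor $M\mapsto M_0$ identifies Clifford modules with coherent $B_0$-modules \cite[\S3]{Ku}, and $\Ext^p(B,M)=H^p(M_0)$.

If $N=2g+2$, let $\pi\colon C\to\P^1$ be the double cover branched at the $\lambda_i$. If $N=2g+1$, let $\pi\colon C\to\P^1$ be the root stack with a point $c_i$ of order two over each $\lambda_i$. By \cite[\S3]{Ku}, $B_0$ is the direct image of an Azumaya algebra of degree $2^g$ on $C$, and this algebra splits by Tsen's theorem. We fix the resulting $\cO_{\P^1}$-linear equivalence
\[
 \{\text{Clifford modules}\}\simeq\operatorname{Coh}(C)
\]
and identify the two categories. We write $r(M)$ for the rank on $C$, so that $\rank M_0=2^gr(M)$ for $N=2g+1$ and $\rank M_0=2^{g+1}r(M)$ for $N=2g+2$. A module $M$ is a vector bundle on $C$ exactly when $M_0$ is locally free. This holds for acyclic modules, since then $M_0$ is a sum of copies of $\cO(-1)$. For a bundle $M$ we have
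\begin{equation}\label{eq:shift}
 \chi(M_0)-\chi(M_{-1})=\tfrac12\rank M_0 .
\end{equation}
Indeed, the cokernels of $e_1\colon M_{-2}\to M_{-1}$ and $e_1\colon M_{-1}\to M_0$ are supported at $\lambda_1$, they are identified by $e_2$, and their lengths add up to $\rank M_0$.

Bundles on the root stack are the same as parabolic bundles on $\P^1$ with weights $0,\frac12$ at the $\lambda_i$ \cite{Bo}. We use the following standard facts, valid for both parities of $N$. The groups $\Ext^p$ on $C$ vanish for $p\ge2$. The stack of bundles of a fixed numerical class $\alpha$ (rank, degree, and multiplicities at the stacky points) is smooth and irreducible of dimension $-\chi(\alpha,\alpha)$. The stable bundles of class $\alpha$, if there are any, have a smooth irreducible moduli space $\Us(\alpha)$ of dimension $1-\chi(\alpha,\alpha)$; see \cite{MS}.

\subsection{Numerical invariants}\label{ssec:invariants}

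Until the end of Section~\ref{sec:obstruction} we assume $N=2g+1$, so $g\ge3$.

Over $\A^1$, a Clifford module is a $\Z/2$-graded module $M_0\oplus M_1$. Let $\iota$ act on it as $(-1)^k$ on $M_k$, and put
\[
 e_0=\kappa\, e_1\cdots e_N\,\iota,\qquad \theta_i=(-1)^{i-1}\kappa\, e_1\cdots\widehat{e_i}\cdots e_N\,\iota,
\]
where $\kappa\in\C^*$ is chosen so that $e_0^2=-f$. The sign of $\kappa$ will be fixed below. We have $e_0=e_i\theta_i$. The operator $\theta_i$ anticommutes with $e_i$ and commutes with the other basis vectors of $V$, and $\theta_i^2=f/(a_i(t-\lambda_i))$ takes the value $1$ at $\lambda_i$.

Over each point of $\P^1\setminus\{\lambda_1,\dots,\lambda_N\}$ there is one simple module, with $\dim M_0=2^g$. A module killed by $e_i$ is a graded module over the Clifford algebra of the nondegenerate form $q|_{t=\lambda_i}$ on $V/\C e_i$. Hence there are two simple modules $T_i^\pm$ over $\lambda_i$. They have $\dim M_0=2^{g-1}$, and $\theta_i$ acts on $T_i^\pm$ as $\pm1$. We define additive invariants
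\[
 d(M)=2^{-g}\chi(M_0),\qquad w_i(M)=\chi(M,T_i^+)-\chi(M,T_i^-).
\]
If $M$ is a bundle, then $M/e_iM\simeq (T_i^+)^{m_i^+}\oplus(T_i^-)^{m_i^-}$, where $m_i^\pm$ are the multiplicities of $M$ at $c_i$. Thus $m_i^\pm=(r\pm w_i)/2$, and
\begin{equation}\label{eq:trivial}
 w_i\equiv r\pmod2,\qquad |w_i|\le r .
\end{equation}
By \eqref{eq:shift}, the bundle $M\langle-1\rangle$ has invariants $(r,d-\frac r2,-w)$.

The simple module at an ordinary point has $d=1$ and $w=0$. The module $T_i^\pm$ has $d=\frac12$, $w_i=\pm2$, and $w_j=0$ for $j\ne i$. In particular
\begin{equation}\label{eq:torsion}
 d(Q)\ge\tfrac14|w(Q)|\qquad\text{for every torsion module } Q.
\end{equation}
A \emph{modification} of a bundle $M$ is the kernel of a surjection onto a simple module. At an ordinary point it lowers $d$ by $1$. If $\pm w_i>0$, there is a modification which lowers $d$ by $\frac12$ and replaces $w_i$ by $w_i\mp2$.

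The group $K_0(C)$ is generated by one line bundle and the simple modules, and $[T_i^+]+[T_i^-]$ is the class of any ordinary point. Hence $(r,d,w)$ are coordinates on $K_0(C)\otimes\Q$. Checking on these generators gives the Riemann--Roch formula
\begin{equation}\label{eq:RR}
 \chi(M,M')=rd'-r'd+\tfrac14\bigl(w\cdot w'-(2g-3)rr'\bigr).
\end{equation}

For $I\subset\{1,\dots,N\}$ of even size, let $\sigma_I$ be the automorphism of $V$ which changes the signs of the $e_i$ with $i\in I$. It fixes $e_0$, so it changes the sign of $\theta_i$ exactly for $i\in I$. Twisting a module by $\sigma_I$ therefore preserves $r$ and $d$, and changes the signs of the $w_i$ with $i\in I$.

We call a subspace $U\subset V$ \emph{isotropic} if $q|_U=0$. As in \cite{Ad,ES25}, it defines a module $P_U=B/BU$.

\begin{lem}\label{lem:PU}
Let $U$ be isotropic of dimension $k\le g$. Then $P_U$ is a bundle with
\[
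 r(P_U)=2^{g-k},\qquad d(P_U)=2^{g-k}\cdot\tfrac14(3-2g+k),\qquad h^0((P_U)_0)=1.
\]
It has only scalar endomorphisms, and it determines $U$. If $k<g$, then $w(P_U)=0$.
\end{lem}

\begin{proof}
Using monomials in a basis of $V$ which ends with a basis of $U$, we find $(P_U)_l\simeq\bigoplus_{j\equiv l\,(2)}\Lambda^j(V/U)\otimes\cO(\frac{l-j}2)$. This gives $r$, $d$ and $h^0$. The section $1$ generates $P_U$, and its annihilator in $V$ is $U$, which gives the second assertion. If $k<g$, the image of $U$ in $V/\C e_i$ is a non-maximal isotropic subspace for $q|_{t=\lambda_i}$, so it is orthogonal to a non-isotropic vector. Right multiplication by this vector is an odd automorphism of $P_U/e_iP_U$. It anticommutes with $\theta_i$, so $m_i^+=m_i^-$.
\end{proof}

Since $\sum_i F(\lambda_i)/a_i=0$ for every polynomial $F$ of degree at most $N-2$, the $g$-dimensional space
\[
 U_0=\bigl\{(p(\lambda_i)/a_i)_i:\ p\in\C[t],\ \deg p\le g-1\bigr\}
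\]
is isotropic. The sum $\sum w_i(P_{U_0})$ is odd and changes sign with $\kappa$. \emph{We fix $\kappa$ so that this sum is $\equiv-1 \pmod 4$.} The line bundles $P_U$ with $U=\sigma_IU_0$ then realize all the invariants
\begin{equation}\label{eq:lines}
 (r,d,w)=\bigl(1,\tfrac{3-g}4,\varepsilon\bigr),\qquad \varepsilon\in\{\pm1\}^N,\quad \textstyle\sum\varepsilon_i\equiv-1\pmod4 .
\end{equation}
Moreover, every module satisfies
\begin{equation}\label{eq:congruence}
 4d\equiv\textstyle\sum_i w_i-gr\pmod 4,
\end{equation}
because this holds for $P_{U_0}$ and for the simple modules.

\section{Geometric approach via elliptic curves}\label{sec:construction}

The goal of this section is an acyclic module with prescribed invariants $(r,w)\in\Gamma_g$.

\subsection{Orthogonal bundles on covers of the pencil}

A \emph{signed cover} of degree $r$ consists of a connected nodal projective curve $Y$, a finite morphism $\rho\colon Y\to\P^1$ of degree $r$ which is \'etale over the $\lambda_i$, and a sign $\varepsilon(u)=\pm1$ for each point $u$ lying over one of the $\lambda_i$. Its \emph{weight} is the vector $w$ with $w_i=\sum_{\rho(u)=\lambda_i}\varepsilon(u)$. Put $L=\rho^*\cO(1)$, and let
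\[
 \cV\subset L^{\otimes(g+1)}\oplus L^{\oplus N}
\]
be the subsheaf of sections $(y_0,y_1,\dots,y_N)$ such that
\[
 y_i(u)=\varepsilon(u)\,y_0(u)\qquad\text{whenever }\rho(u)=\lambda_i .
\]
It is a vector bundle of rank $2g+2$ and degree $(g+1)r$.

\begin{prop}\label{prop:spinor}
Consider a signed cover of degree $r$ and weight $w$, with $\sum w_i\equiv gr\pmod4$. If $Y$ is a smooth curve of genus one and $\cV$ is semistable, then there is an acyclic module with invariants $(r,w)$.
\end{prop}

\begin{proof}
The expression
\[
 \tilde q(y)=\sum_{i=1}^N\frac{y_i^2}{a_i(t-\lambda_i)}-\frac{y_0^2}{f}
\]
defines a quadratic form $\cV\to L$, since the two polar parts at a point over $\lambda_i$ cancel. The associated map $\cV\to\cV^*\otimes L$ is generically invertible, and both sides have the same degree. So $\tilde q$ is everywhere nondegenerate. By partial fractions, the vectors $(p,p(\lambda_1),\dots,p(\lambda_N))$ with $\deg p\le g$ span a Lagrangian subspace of the generic fibre. Let $\mathcal W\subset\cV$ be the corresponding subbundle.

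Let $\Cl=\bigoplus_{k\in\Z}\Cl_k$ be the Clifford algebra of $(\cV,\tilde q)$, graded so that $\Cl_{k+2}=\Cl_k\otimes L$, and put $S=\Cl/\Cl\,\mathcal W$. Locally on $Y$ this is the usual spinor module of a split form. Hence each $S_k$ is a bundle of rank $2^g$, and
\[
 \Cl_0\simeq\mathcal{E}nd(S_0)\oplus\mathcal{E}nd(S_1).
\]
On the other hand, $\Cl_0$ has a filtration with quotients $\Lambda^{2j}\cV\otimes L^{-j}$. These are semistable of degree zero, because $\cV$ is semistable of slope $r/2$ and we are in characteristic zero. So $\mathcal{E}nd(S_0)$ and $\mathcal{E}nd(S_1)$ are semistable, and therefore every $S_k$ is semistable.

Send $e_i\in V$ to the section of $\cV$ with $y_i=a_i(t-\lambda_i)$ and all other coordinates zero. The resulting map $V\to H^0(\cV)$ pulls $\tilde q$ back to $q$. Thus $M=\rho_*(S\otimes A)$ is a Clifford module for each line bundle $A$ on $Y$. It is a bundle with $r(M)=r$.

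We compute $w(M)$. Over $\A^1$, let $\tilde e_0$ be the section $(f,0,\dots,0)$ of $\cV$. As operators on $S_0\oplus S_1$, both $e_0$ and $\tilde e_0$ anticommute with $e_1,\dots,e_N$ and have square $-f$, and they commute with each other. So $e_0\tilde e_0$ commutes with the Clifford algebra at the generic point and is a scalar. It follows that $\tilde e_0=\pm e_0$. Shifting the grading of $S$ changes the sign of $e_0$ but not that of $\tilde e_0$, so we may assume $\tilde e_0=-e_0$. Near a point $u$ over $\lambda_i$, the section $\tilde e_0+\varepsilon(u)e_i$ is divisible by $t-\lambda_i$ in $\cV$. Hence
\[
 e_i(\varepsilon(u)-\theta_i)S\subset(t-\lambda_i)S=e_i^2S
\]
near $u$. Since $e_i$ is injective, $\theta_i$ acts as $\varepsilon(u)$ on the stalk of $S/e_iS$ at $u$. The even and odd parts of this stalk have total length $2^g$, so it is one copy of $T_i^{\varepsilon(u)}$. Therefore $w(M)=w$.

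Finally, Riemann--Roch on $Y$ shows that the slope $\mu$ of $S_0$ equals $d(\rho_*S)$. It is an integer, by \eqref{eq:congruence} and the hypothesis on $w$. By Atiyah \cite{At}, a semistable bundle of integral slope $\mu$ on an elliptic curve is an iterated extension of line bundles of degree $\mu$. So $H^\bullet(S_0\otimes A)=0$ for a general $A$ of degree $-\mu$, and then $M$ is acyclic.
\end{proof}

\subsection{Semistability via cycles of rational curves}

We produce semistable bundles $\cV$ by degenerating the cover. The points $\lambda_i$ stay fixed, which is why no generality assumption on $X$ is needed.

\begin{defi}
A \emph{closed walk} of length $r\ge2$ is a sequence $(\varepsilon^j)_{j\in\Z/r}$ in $\{\pm1\}^N$ such that $\varepsilon^j$ and $\varepsilon^{j+1}$ agree in exactly $g$ coordinates for every $j$. Its \emph{class} is $(r,\sum_j\varepsilon^j)$.
\end{defi}

\begin{prop}\label{prop:cycle}
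If $(r,w)$ is the class of a closed walk, then there is a signed cover of degree $r$ and weight $w$ such that $Y$ is smooth of genus one and $\cV$ is semistable.
\end{prop}

\begin{proof}
Take a flat projective family $\mathcal Y\to\Delta$ over a smooth pointed curve, whose general fibre is smooth of genus one and whose special fibre $Y^\circ$ is a cycle of smooth rational curves $Y_j$, $j\in\Z/r$. Let $x_j$ be the node joining $Y_j$ to $Y_{j+1}$. We freely replace $\Delta$ by an \'etale neighbourhood of the special point.

Choose $r$ sections of the family, one through a smooth point of $Y^\circ$ on each $Y_j$, and let $L$ be the line bundle of their sum. A section of $L|_{Y^\circ}$ is determined by its values at the nodes, which are arbitrary. So $L|_{Y^\circ}$ is globally generated and has no $H^1$. Two general sections have no common zero and extend to $\mathcal Y$. They define a finite morphism $\rho\colon\mathcal Y\to\P^1\times\Delta$ of degree $r$, mapping each $Y_j$ isomorphically onto $\P^1$. After composing with an automorphism of $\P^1$, the nodes lie over $\A^1\setminus\{\lambda_1,\dots,\lambda_N\}$. We may then assume that $\rho^{-1}(\{\lambda_i\}\times\Delta)$ consists of $r$ disjoint sections. Give the one meeting $Y_j$ the sign $\varepsilon_i^j$.

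This is a family of signed covers of weight $w$, and their bundles $\cV$ form a vector bundle on $\mathcal Y$. Semistability with respect to $L$ is an open condition \cite[Proposition 2.3.1]{HL}, so it suffices to prove it on $Y^\circ$. There $\cV$ has rank $2g+2$ on each component and $\chi(\cV)=(g+1)r$. We must therefore show that a subsheaf $\cG\subset\cV$ of rank $n_j$ on $Y_j$ satisfies $\chi(\cG)\le\frac12\sum n_j$.

Write $\cV_j=\cV|_{Y_j}$. The definition of $\cV$ gives $H^0(\cV_j(-2))=0$ and
\[
 H^0(\cV_j(-1))=\bigl\{(p,\varepsilon_1^jp(\lambda_1),\dots,\varepsilon_N^jp(\lambda_N)):\ \deg p\le g\bigr\}.
\]
We claim that the sum of the evaluation maps
\begin{equation}\label{eq:transversal}
 H^0(\cV_j(-1))\oplus H^0(\cV_{j+1}(-1))\longrightarrow\cV|_{x_j}
\end{equation}
is injective. Suppose that $(p_1,p_2)$ is in the kernel. Then $p_1+p_2$ vanishes at $\rho(x_j)$ and at the $g$ points $\lambda_i$ with $\varepsilon_i^j=\varepsilon_i^{j+1}$, while $p_1-p_2$ vanishes at the other $g+1$ points $\lambda_i$. Both have degree at most $g$, so $p_1=p_2=0$.

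Let $\cG_j\subset\cV_j$ be the saturation of the image of $\cG$, and put $b_j=h^0(\cG_j(-1))$. All line bundle summands of $\cG_j$ have degree at most $1$, so $\chi(\cG_j)\le n_j+b_j$. Let $F_j\subset\cV|_{x_j}$ be the sum of the fibres of $\cG_j$ and $\cG_{j+1}$. Clearly $\dim F_j\ge n_j$, and $\dim F_j\ge b_j+b_{j+1}$ by \eqref{eq:transversal}. The sheaf $\cG$ has finite colength in the kernel of the surjection $\bigoplus\cG_j\to\bigoplus F_j$ which takes differences of values at the nodes. Hence
\[
 \chi(\cG)\le\sum_j(n_j+b_j)-\frac12\sum_j(n_j+b_j+b_{j+1})=\frac12\sum_jn_j .\qedhere
\]
\end{proof}

\subsection{Closed walks with a prescribed class}

Call $v\in\{0,\pm1\}^N$ a \emph{vertex} if it has exactly $g$ nonzero entries. The elements of $\Gamma_g$ with $r=2$ are the pairs $(2,2v)$ with $v$ a vertex.

\begin{lem}\label{lem:walks}
Every $(r,w)\in\Gamma_g$ is a sum of classes of closed walks, each of which satisfies \eqref{eq:lattice}.
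\end{lem}

\begin{proof}
If $v$ is a vertex, two sign vectors which agree with $v$ on its support and are opposite to each other elsewhere form a closed walk of class $(2,2v)$. This settles $r=2$.

\emph{The case $r=2s\ge4$.} Put $y=w/2$. Then $|y_i|\le s$, $|y|\le gs$ and $|y|\equiv gs\pmod2$. Since $N(s-1)\ge gs$, by increasing the numbers $|y_i|$ in steps of two we find integers $k_i\equiv y_i\pmod 2$ with $|y_i|\le k_i\le s$ and $\sum k_i=gs$. Cut $\{1,\dots,gs\}$ into consecutive intervals of lengths $k_i$ and reduce them modulo $s$. We get subsets $Z_i\subset\Z/s$ of size $k_i$ which cover each residue exactly $g$ times. Choose signs $v_i^j$, $j\in Z_i$, with sum $y_i$, and put $v_i^j=0$ for $j\notin Z_i$. Each $v^j$ is a vertex, and $(r,w)=\sum_j(2,2v^j)$.

\emph{The case $r$ odd.} All $w_i$ are odd. Let $\nu$ be the number of indices with $|w_i|=1$, and write $gr-|w|=2\delta$. By \eqref{eq:lattice} and \eqref{eq:cone}, $\delta$ is a nonnegative integer.

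Suppose first that $\delta=0$ or $\nu>\delta$. We construct a single closed walk. A subset $Z\subset\Z/r$ of odd size determines, up to a global sign, a sequence of signs $(s_j)_{j\in\Z/r}$ with $s_{j+1}=s_j$ exactly for $j\in Z$. Its sum is
\[
 \sum_js_j=\frac12\sum_j(s_j+s_{j+1})=\sum_{j\in Z}s_j .
\]
This is $\pm\#Z$ if $Z$ is an interval. It is $\pm1$ if $r\ge5$ and $Z$ is a translate of $\{0,1,3\}$ or $\{0,2,3\}$; we call such sets \emph{triples}. Note that $\delta>0$ forces $r\ge5$, by \eqref{eq:low}.

We partition $\{1,\dots,gr\}$ into $N$ sets. To $\delta$ of the indices with $|w_i|=1$ we assign a triple, and to every other index an interval of length $|w_i|$. The sizes add up to $|w|+2\delta=gr$. The partition exists because two triples fill an interval, as in $\{1,2,4\}\cup\{3,5,6\}$. If $\delta$ is odd, the last triple is combined with a singleton, as in $\{1,2,4\}\cup\{3\}$, and a singleton is available since $\nu>\delta$. Reducing modulo $r$, we obtain sets $Z_1,\dots,Z_N$ which cover each residue exactly $g$ times. Let $(\varepsilon_i^j)_j$ be the sign sequence of $Z_i$ with sum $w_i$. Then $(\varepsilon^j)$ is a closed walk of class $(r,w)$.

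This covers $r=3$, where $\delta=0$. It also covers $r=5$, where $|w|\ge3N-2\nu$ gives $2\delta\le2\nu-g-3$.

In the remaining case $r\ge7$ and $\nu\le\delta$, and we use induction on $r$. Choose $g$ indices with the largest values of $|w_i|$. Let $v$ be the vertex supported on them and having the same signs as $w$ there, and put $w'=w-2v$. At most $g$ indices have $|w_i|=r$, so $|w_i'|\le r-2$ for all $i$. Moreover
\[
 |w'|\le|w|-2g+2\nu\le g(r-2).
\]
The congruences \eqref{eq:lattice} are preserved, and $r-2\ge5$. So $(r-2,w')\in\Gamma_g$, and $(r,w)=(r-2,w')+(2,2v)$.
\end{proof}

Applying Propositions~\ref{prop:cycle} and~\ref{prop:spinor} to each summand in Lemma~\ref{lem:walks} and taking the direct sum, we obtain the following.

\begin{thm}\label{thm:existence}
For every $(r,w)\in\Gamma_g$ there is an acyclic module with invariants $(r,w)$.\qed
\end{thm}

\section{Obstructions via linear subspaces}\label{sec:obstruction}

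We now prove the converse of Theorem~\ref{thm:existence}. The maximal linear subspaces of $X$ give the inequality $|w|\le gr$, and those of one dimension less give \eqref{eq:low}.

\begin{prop}\label{prop:cone}
An acyclic module $M$ satisfies $|w|\le gr$.
\end{prop}

\begin{proof}
Let $P_U$ be a line bundle with invariants as in \eqref{eq:lines}. Let $K_k\subset M_k$ be the subsheaf annihilated by $U$. It is the sheaf on $\P^1$ of homomorphisms from $P_U\langle-k\rangle$ to $M$, so $\chi(K_k)=\chi(P_U\langle-k\rangle,M)$. Since $d(M)=0$, formula \eqref{eq:RR} gives
\[
 4\chi(K_0)=\varepsilon\cdot w-gr,\qquad 4\chi(K_1)=-\varepsilon\cdot w-gr+2r .
\]
Let $K'\subset M_0$ be the subsheaf of sections $m$ with $Um\subset K_1$. The sequence
\[
 0\to K_0\to K'\to U^*\otimes K_1\to0
\]
is exact. Only surjectivity needs a proof. Let $u_1,\dots,u_g$ be a basis of $U$. As $U$ meets the kernel of each member of the pencil trivially, there are local sections $u_b'$ of $V\otimes\cO(-1)$ with $u_au_b'+u_b'u_a=\delta_{ab}$. Given local sections $m_b$ of $K_1$, the section $m=\sum u_b'm_b$ satisfies $u_am=m_a$, as required. It follows that
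\[
 4\chi(K')=4\chi(K_0)+4g\chi(K_1)=(1-g)(\varepsilon\cdot w+gr).
\]
The subsheaves $K_0$ and $K'$ of $M_0$ have no global sections, so their Euler characteristics are at most zero. Hence $|\varepsilon\cdot w|\le gr$. Every sign vector, or its negative, occurs as $\varepsilon$ in \eqref{eq:lines}, and the assertion follows.
\end{proof}

The next lemma reflects Casagrande's identification \cite{Ca} of the variety of $(g-2)$-planes in $X$ with a moduli space of rank two parabolic bundles. We only need a dimension count.

\begin{lem}\label{lem:ranktwo}
Let $M$ be a bundle on $C$ with $r=2$ and $d\ge\frac14|w|+\frac{2-g}2$. Then $H^0(M_0)\ne0$.
\end{lem}

\begin{proof}
A modification at each index with $w_i=\pm2$ makes $w=0$ and lowers $d$ by $\frac14|w|$ in total. After that, $d-\frac{2-g}2$ is a nonnegative integer by \eqref{eq:congruence}. Using modifications at ordinary points, we reduce to the case $(r,d,w)=(2,\frac{2-g}2,0)$.

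The stack of bundles with these invariants is irreducible of dimension $2g-3$, by \eqref{eq:RR}. By Lemma~\ref{lem:PU} it contains $P_U$ for every isotropic $U$ of dimension $g-1$. Such subspaces exist inside $U_0$. They are cut out in the Grassmannian by two sections of a bundle of rank $\binom g2$, so they form a family of dimension at least $(g-1)(g+2)-g(g-1)=2g-2$. The $P_U$ are pairwise non-isomorphic and have one-dimensional automorphism groups, so they are dense in the stack. Each $(P_U)_0$ has a nonzero section, and we conclude by semicontinuity.
\end{proof}

\begin{thm}\label{thm:necessity}
The invariants $(r,w)$ of a nonzero acyclic module $M$ lie in $\Gamma_g$.
\end{thm}

\begin{proof}
Conditions \eqref{eq:lattice} and \eqref{eq:cone} follow from \eqref{eq:trivial}, \eqref{eq:congruence} and Proposition~\ref{prop:cone}. They exclude $r=1$, where $|w|=2g+1$. It remains to prove \eqref{eq:low}.

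If $r=2$, Lemma~\ref{lem:ranktwo} gives $|w|>2g-4$. Since $|w|\equiv\sum w_i\equiv2g\pmod4$, we get $|w|=2g$.

Let $r=3$, so that $g$ is odd by \eqref{eq:lattice}. If $k$ entries of $w$ are $\pm3$, then $|w|=2g+1+2k$. Suppose that $|w|<3g$, that is, $k\le\frac{g-3}2$. We perform $\frac{g-3}2$ modifications at stacky points. The first $k$ turn the entries $\pm3$ into $\pm1$, and each of the others changes the sign of an entry. The result is a submodule $M'\subset M$ with invariants $(3,\frac{3-g}4,\varepsilon)$, where $\varepsilon\in\{\pm1\}^N$.

By \eqref{eq:congruence} we have $\sum\varepsilon_i\equiv2g+3\pmod 4$. Line bundles with $w=\varepsilon$ exist, and by \eqref{eq:congruence} they have $d\in\frac{g-1}4+\Z$. After a twist we obtain one, say $P$, with $d(P)=\frac{g-1}4$. Formula \eqref{eq:RR} gives
\[
 4\chi(M',P)=3(g-1)+(g-3)+(2g+1)-3(2g-3)=4 .
\]
So there is a nonzero map $M'\to P$. Its kernel $K$ is a bundle of rank two, and its cokernel $Q$ is torsion. By additivity and \eqref{eq:torsion},
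\[
 w(K)=w(Q),\qquad d(K)=\tfrac{2-g}2+d(Q)\ge\tfrac{2-g}2+\tfrac14|w(K)| .
\]
Lemma~\ref{lem:ranktwo} now yields a nonzero section of $K_0\subset M_0$, a contradiction.
\end{proof}

\section{Moduli spaces via derived categories}\label{sec:derived}

\subsection{The derived category of $X$}

In this subsection $N\ge6$ may have either parity. Clifford multiplication by the tautological vector $\cO_X(-1)\to V\otimes\cO_X$ makes the sheaves $\cO_X(k)\boxtimes M_k$ into a complex on $X\times\P^1$. This complex is locally contractible: near $(x,t)$, multiplication by a vector which is not orthogonal to $x$ gives a homotopy. Therefore
\[
 \mathcal Z(M)=\operatorname{coker}\bigl(\cO_X(-1)\boxtimes M_{-1}\to\cO_X\boxtimes M_0\bigr)
\]
is locally a direct summand of $\cO_X\boxtimes M_0$, functorially in $M$. In particular $\mathcal Z$ is an exact functor, and $\mathcal Z(M)$ is flat over $X$. Put $\Phi(M)=Rp_{X*}\mathcal Z(M)$. Up to a twist and a shift of the grading, this is the functor of \cite{Ku}. In our normalization the theorem reads as follows.

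\begin{thm}[{Bondal--Orlov \cite{BO} for even $N$; Kuznetsov \cite[Theorem 5.5]{Ku}}]\label{thm:SOD}
The functor $\Phi\colon\D(C)\to\D(X)$ is fully faithful, and
\[
 \D(X)=\bigl\langle\,\Phi(\D(C)),\,\cO_X(1),\dots,\cO_X(N-4)\,\bigr\rangle .
\]
Thus its image consists of the objects $\mathcal F$ with $H^\bullet(\mathcal F(-j))=0$ for $1\le j\le N-4$.
\end{thm}

The next proposition is essentially contained in \cite{CKL,ES25,JLM}. We include a proof in our conventions.

\begin{prop}\label{prop:dictionary}
The functor $M\mapsto\cE_M=\Phi(M)(1)$ is an equivalence from acyclic modules to Ulrich bundles on $X$, and $\rank\cE_M=\frac18\rank M_0$. It takes families to families. A nonzero acyclic module $M$ is semistable on $C$, and it is stable if and only if $\cE_M$ is stable.
\end{prop}

\begin{proof}
Let $\mathcal Q\subset\P(V)\times\P^1$ be the total space of the pencil. It is flat over $\P^1$, and $X\times\P^1\subset\mathcal Q$ is a relative Cartier divisor of bidegree $(2,-1)$. For any module $M$ there are exact sequences on $\P(V)\times\P^1$
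\begin{gather*}
 0\to\cO(-1)\boxtimes M_{-1}\to\cO\boxtimes M_0\to\widetilde{\mathcal Z}\to0,\\
 0\to\widetilde{\mathcal Z}(-2,1)\to\widetilde{\mathcal Z}\to\mathcal Z(M)\to0 .
\end{gather*}
The first defines the sheaf $\widetilde{\mathcal Z}$ on $\mathcal Q$; it is exact on the left because multiplication by $q$ is injective. The second is exact on the left because, near $X\times\P^1$, the sheaf $\widetilde{\mathcal Z}$ is locally a summand of the pullback of $M_0$ to $\mathcal Q$. As $\cO(-1)$, $\cO(-2)$, $\cO(-3)$ have no cohomology on $\P(V)$, we obtain
\begin{equation}\label{eq:cohomology}
 H^\bullet(X,\Phi(M))\simeq H^\bullet(\P^1,M_0),\qquad \chi(\Phi(M)(1))=N\chi(M_0)-\chi(M_{-1}).
\end{equation}

Let $M$ be acyclic. The restriction of $\mathcal Z(M)$ to each $\{x\}\times\P^1$ is a quotient of $M_0$, so it has no $H^1$. By cohomology and base change, $\Phi(M)$ is a vector bundle, and the same argument applies to a family of acyclic modules. Theorem~\ref{thm:SOD} and \eqref{eq:cohomology} show that $\cE_M(-j)$ has no cohomology for $1\le j\le N-3=\dim X$. So $\cE_M$ is Ulrich. Moreover $4\rank\cE_M=\chi(\cE_M)=\frac12\rank M_0$, by \eqref{eq:cohomology} and \eqref{eq:shift}.

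Conversely, let $\cE$ be Ulrich. Every object of $\D(C)$ is a sum of shifted sheaves, so Theorem~\ref{thm:SOD} gives $\cE(-1)\simeq\bigoplus_k\Phi(M^k)[-k]$ for some modules $M^k$. They are acyclic by \eqref{eq:cohomology}. Hence each $\Phi(M^k)$ is a vector bundle, and $M^k=0$ for $k\ne0$.

Finally, $\chi(M_0)$ is the sum of $2^g\deg_C M$ and a fixed multiple of $r(M)$, as one sees on simple modules. A submodule $M'$ of an acyclic module $M$ has $\chi(M_0')\le0$, with equality if and only if $M'$ and $M/M'$ are acyclic. So $M$ is semistable, and it fails to be stable exactly when it is an extension of two nonzero acyclic modules. Since $\Phi$ is fully faithful on derived categories, such extensions correspond to extensions of Ulrich bundles. Now apply Proposition~\ref{prop:ulrich}(3).
\end{proof}

\begin{lem}\label{lem:stable}
Let $\alpha$ be the numerical class of a nonzero acyclic module. Suppose that $\chi(\beta,\gamma)<0$ whenever $\alpha=\beta+\gamma$ with $\beta,\gamma$ classes of nonzero acyclic modules. Then $\alpha$ contains a stable acyclic module.
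\end{lem}

\begin{proof}
The acyclic modules of class $\alpha$ form a nonempty open substack of the stack of bundles, so they have dimension $-\chi(\alpha,\alpha)$. There are finitely many decompositions $\alpha=\beta+\gamma$ as above. For each of them, the stack of extensions with subobject of class $\beta$ and quotient of class $\gamma$ has dimension
\[
 -\chi(\beta,\beta)-\chi(\gamma,\gamma)-\chi(\gamma,\beta)=-\chi(\alpha,\alpha)+\chi(\beta,\gamma)<-\chi(\alpha,\alpha).
\]
So a general acyclic module of class $\alpha$ is not such an extension.
\end{proof}

\subsection{The components of the moduli space}

Let $N=2g+1$ again, and define
\begin{equation}\label{eq:eta}
 \eta_i=\tfrac12\bigl(\ch\Phi(T_i^+)-\ch\Phi(T_i^-)\bigr)\in H^\bullet(X,\Q).
\end{equation}

\begin{lem}\label{lem:chern}
The $\eta_i$ form a basis of the primitive part of $H^{2g-2}(X,\Q)$, and $\eta_i\cdot\eta_j=(-1)^{g-1}\delta_{ij}$. An acyclic module $M$ with invariants $(r,w)$ has $\ch\cE_M=\ch(r,w)$.
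\end{lem}

\begin{proof}
The cohomology of $X$ is the sum of $\Q[h]$ and the primitive middle cohomology, which has dimension $2g+1$ \cite{Re}. The group $G$ of all $\sigma_I$ acts on $X$, and $\Phi$ is equivariant. Squaring the coordinates gives $X/G\simeq\P^{2g-2}$, so the invariant cohomology is $\Q[h]$. The class $\eta_i$ is multiplied by $-1$ under $\sigma_I$ when $i\in I$, so it is primitive. The class $\tau_i=[T_i^+]-[T_i^-]$ has $r=d=0$ and $w_j=4\delta_{ij}$. Thus $\chi(\tau_i,\tau_j)=4\delta_{ij}$, and Hirzebruch--Riemann--Roch on $X$ gives the intersection numbers.

The class $[M]-\frac14\sum w_i\tau_i$ has $w=0$, so it is $G$-invariant. Since $h\eta_i=0$, it follows that $\ch\cE_M-\frac12\sum w_i\eta_i$ lies in $\Q[h]$. A class in $\Q[h]$ is determined by its Hilbert polynomial. The structure sheaf of $X$ has Chern character $(1-e^{-2h})^2$ on $\P^{2g}$, so the class $(1+e^{-h})^{-2}$ on $X$ has the Hilbert polynomial of a linear space of codimension two. We conclude by Proposition~\ref{prop:ulrich}(1), as $4\rank\cE_M=2^{g-1}r$.
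\end{proof}

We can now assemble the main result. Write $\Us(r,w)$ for the moduli space of stable bundles on $C$ with invariants $(r,0,w)$.

\begin{thm}\label{thm:main}
Let $X\subset\P^{2g}$, $g\ge3$, be a smooth intersection of two quadrics.
\begin{enumerate}
\item The map $(r,w)\mapsto\ch(r,w)$ is a bijection from $\Gamma_g$ onto the set of Chern characters of nonzero Ulrich bundles on $X$. The moduli space $\mathcal M(r,w)$ of Ulrich bundles of class $\ch(r,w)$ is irreducible.
\item For $(r,w)\in\Gamma_g$, the stable locus $\mathcal M^{\mathsf s}(r,w)$ is empty if and only if $g=3$, $r\ge4$ and $w=rv$ for a vertex $v$.
\item In all other cases $M\mapsto\cE_M$ induces an isomorphism
\[
 \bigl\{[M]\in\Us(r,w):\ H^0(M_0)=0\bigr\}\xrightarrow{\ \sim\ }\mathcal M^{\mathsf s}(r,w)
\]
of smooth irreducible varieties of dimension $1+\frac14\bigl((2g-3)r^2-w\cdot w\bigr)$.
\end{enumerate}
\end{thm}

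\begin{proof}
The bijection in (1) follows from Theorems~\ref{thm:existence} and~\ref{thm:necessity}, Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:chern}. The acyclic modules with invariants $(r,w)$ form an open substack of an irreducible stack, and this substack maps onto $\mathcal M(r,w)$. So $\mathcal M(r,w)$ is irreducible.

Suppose that $\mathcal M^{\mathsf s}(r,w)\neq\emptyset$. By Proposition~\ref{prop:dictionary}, the map in (3) is a bijective morphism. Its source is open in $\Us(r,w)$, so it is smooth and irreducible, of the stated dimension by \eqref{eq:RR}. Its target is smooth, because $\Ext^2_X(\cE_M,\cE_M)=\Ext_C^2(M,M)=0$. By Zariski's main theorem it is an isomorphism.

It remains to prove (2). Let $(r,w)=\beta+\gamma$ with $\beta=(r',w')$ and $\gamma=(r'',w'')$ in $\Gamma_g$. By \eqref{eq:cone},
\[
 w'\cdot w''\le|w'|\max_i|w_i''|\le gr'r'',\qquad\text{so}\qquad 4\chi(\beta,\gamma)\le(3-g)r'r''.
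\]
Thus $\chi(\beta,\gamma)<0$ unless $g=3$ and $w'\cdot w''=3r'r''$. In that case $|w'|=3r'$, and $w_i''=r''\operatorname{sgn}w_i'$ whenever $w_i'\ne0$. The same holds with $\beta$ and $\gamma$ interchanged. Hence $w'=r'v$ and $w''=r''v$ for a vertex $v$, and $r\ge4$. So Lemma~\ref{lem:stable} gives a stable bundle outside the listed cases.

Now let $g=3$ and $(r,w)=s\cdot(2,2v)$ with $s\ge2$. The stack of bundles with invariants $(r,0,w)$ is irreducible of dimension $0$. By what we have proved, $\mathcal M^{\mathsf s}(2,2v)$ is a curve. The sums of $s$ pairwise non-isomorphic stable modules of class $(2,2v)$ depend on $s$ parameters and have $s$-dimensional automorphism groups. They are therefore dense in the stack. Stability is an open condition, so there is no stable bundle of this class.
\end{proof}

\begin{cor}[{\cite{CKL} for $g=2$; \cite[Theorem A]{JLM}}]\label{cor:odd}
Let $X\subset\P^{2g+1}$, $g\ge2$, be a smooth intersection of two quadrics, and let $r\ge2$ with $rg$ even. The moduli space of stable Ulrich bundles of rank $r2^{g-2}$ on $X$ is isomorphic to a nonempty open subscheme of a moduli space of stable bundles of rank $r$ and fixed degree on the genus $g$ curve $C$.
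\end{cor}

\begin{proof}
Adding a variable to the diagonal equations exhibits $X$ as a hyperplane section of a smooth intersection of two quadrics in $\P^{2g+2}$. The set $\Gamma_{g+1}$ is closed under addition. It has elements with $r=2$ and, if $g$ is even, with $r=3$. By restriction, $X$ carries an Ulrich bundle of rank $r2^{g-2}$. The corresponding acyclic modules have rank $r$ on $C$, and their degree is determined by $\chi(M_0)=0$. Two bundles of the same slope and of ranks $r',r''$ have $\chi=(1-g)r'r''<0$, so Lemma~\ref{lem:stable} provides a stable one. The isomorphism follows as in the proof of Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Ulrich bundles of minimal rank}

We return to $X\subset\P^{2g}$. For $r=2$ the open set in Theorem~\ref{thm:main}(3) can be written down. We view a point of $M_{0,g+1}$ as a collection of $g+1$ distinct lines in $\C^2$, up to $\mathrm{PGL}_2$.

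\begin{prop}\label{prop:minimal}
Let $v$ be a vertex and $J=\{i:v_i=0\}$. Then $\mathcal M(2,2v)=\mathcal M^{\mathsf s}(2,2v)$ is isomorphic to the open set of those $(z_i)_{i\in J}\in M_{0,g+1}$ with the following property: for every $I\subset J$ of size $2k\ge4$, no nonzero polynomial map $p\colon\C\to\C^2$ of degree less than $k$ satisfies $p(\lambda_i)\in z_i$ for all $i\in I$.
\end{prop}

\begin{proof}
Ulrich bundles of minimal rank are stable by Proposition~\ref{prop:ulrich}(3). By \eqref{eq:lines} we can choose $U$ in the $G$-orbit of $U_0$ such that $w(P_U)$ agrees with $v$ outside $J$. For $I\subset J$ of even size put $P_I=P_{\sigma_IU}$. Consider the natural map $B\to\bigoplus_IP_I$ between bundles of rank $2^g$ on $C$.

This map is injective. Indeed, a vector of $U$ with $g$ vanishing coordinates is zero, so the $e_i$ with $i\in J$ form a basis of $V/U$. The products $e_I=\prod_{i\in I}e_i$ therefore give a basis of the generic fibre of $(P_U)_0$. Since $\sigma_I(u)e_I=e_Iu$, the class of $e_I$ is killed by $\sigma_IU$. So an element of $B_0$ which maps to zero in every $P_I$ acts as zero on this generic fibre. As $B_0$ is generically a matrix algebra, that element is zero.

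By Lemma~\ref{lem:PU}, the cokernel $Q$ is a torsion module with $w(Q)=2^gv$ and $d(Q)=2^{g-2}g$. Equality holds in \eqref{eq:torsion}, so all its composition factors are of the form $T_i^{v_i}$ with $i\notin J$. Let $M$ be any bundle with invariants $(2,0,2v)$. Then $\Hom(T_i^{v_i},M)=0$, and $\chi(T_i^{v_i},M)=0$ by \eqref{eq:RR}. Hence $\Ext^\bullet(Q,M)=0$, and
\[
 H^\bullet(M_0)\simeq\bigoplus_I\Ext^\bullet(P_I,M).
\]

To give $M$ is to give the rank two bundle $F=\pi_*(P_U^*\otimes M)$ on $\P^1$, which has $\chi(F)=0$, together with its parabolic lines $z_i\subset F|_{\lambda_i}$ for $i\in J$. A line bundle on $C$ is determined by $d$ and $w$, so for $\#I=2k$ we have $P_I\simeq P_U\otimes\cO_C(\sum_{i\in I}c_i)\otimes\pi^*\cO(-k)$. Thus $\Ext^\bullet(P_I,M)$ is the cohomology of the sheaf of sections of $F(k)$ whose value at $\lambda_i$ lies in $z_i$ for $i\in I$. This sheaf has Euler characteristic zero. For $k=0$, the vanishing of its cohomology means $F\simeq\cO(-1)\otimes\C^2$. For $k=1$ it then means that the $z_i$ are distinct, and for $k\ge2$ it is the stated condition. We conclude by Theorem~\ref{thm:main}(3).
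\end{proof}

We close with two remarks on the shape of the answer.

\begin{rmk}[Counting components]
By Theorem~\ref{thm:main}, the moduli space of Ulrich bundles of rank $r2^{g-3}$ has one connected component for each $w$ with $(r,w)\in\Gamma_g$.
\begin{enumerate}
\item For $r=2$ there are $2^g\binom{2g+1}{g}$ components, of dimension $g-2$. Twisting by a line bundle of degree zero on $C$ changes an even number of signs of $w$, so up to such twists there are exactly $\binom{2g+1}{g+1}$. This agrees with the expectation in \cite[\S1.1]{JLM}.
\item For $r=3$ and $g$ odd there are $4^g\binom{2g+1}{(g-1)/2}$ components, of dimension $3g-5$.
\item On the fourfold $X\subset\P^6$ there are $280$, $448$ and $9031$ components in ranks $2$, $3$ and $4$. In rank $4$, exactly $280$ of them contain no stable bundle. In rank $2$ each is a projective line with four points removed, by Proposition~\ref{prop:minimal}.
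\end{enumerate}
\end{rmk}

\begin{rmk}[Failure of saturation]
Condition \eqref{eq:low} shows that the semigroup of Ulrich classes is not saturated in the lattice \eqref{eq:lattice}. For $g=3$ it can be checked independently with Chern classes. If $\ch\cE=\ch(r,w)$, then $c_4(\cE(-1))=\frac18\bigl(w\cdot w-r(8-r)\bigr)$. This must vanish for a bundle of rank $r\le3$, which gives $w\cdot w=12$ for $r=2$ and $w\cdot w=15$ for $r=3$, exactly as \eqref{eq:low} requires. For $g\ge5$ all the ranks are at least $\dim X$, so the obstruction can no longer be seen in this way.
\end{rmk}

\begin{thebibliography}{HUB}

\bibitem[Ad]{Ad} N. Addington, \emph{Spinor sheaves on singular quadrics}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[Be]{Be} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018).

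\bibitem[Bh]{Bh} U. N. Bhosle, \emph{Moduli of orthogonal and spin bundles over hyperelliptic curves}, Compositio Math. \textbf{51} (1984).

\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Bo]{Bo} N. Borne, \emph{Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).

\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog, \emph{Cohen--Macaulay modules on quadrics}, in Lecture Notes in Math. \textbf{1273}, Springer, 1987.

\bibitem[Ca]{Ca} C. Casagrande, \emph{Rank $2$ quasiparabolic vector bundles on $\P^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. \textbf{280} (2015); arXiv:1410.3087.

\bibitem[CH]{CH} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F. Geiss and F.-O. Schreyer, Internat. J. Math. \textbf{23} (2012).

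\bibitem[CKL]{CKL} Y. Cho, Y. Kim and K.-S. Lee, \emph{Ulrich bundles on intersections of two $4$-dimensional quadrics}, Int. Math. Res. Not. (2021); arXiv:1704.03352.

\bibitem[DR]{DR} U. V. Desale and S. Ramanan, \emph{Classification of vector bundles of rank $2$ on hyperelliptic curves}, Invent. Math. \textbf{38} (1976).

\bibitem[ES03]{ES03} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[ES25]{ES25} D. Eisenbud and F.-O. Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, \'Epijournal G\'eom. Alg\'ebrique (2025); arXiv:2212.07227.

\bibitem[HUB]{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

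\bibitem[JLM]{JLM} J. Jung, K.-S. Lee and H.-B. Moon, \emph{Ulrich bundles on intersections of two quadrics}, arXiv:2609.09596.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008); arXiv:math/0510670.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).

\bibitem[Ra]{Ra} S. Ramanan, \emph{Orthogonal and spin bundles over hyperelliptic curves}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981).

\bibitem[Re]{Re} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\end{thebibliography}

\end{document}
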